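\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dhef}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\per}{{\rm per}}
\newcommand{\Hper}{H^1_\per}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\title{A Hausdorff distance for conservative solutions\\
of the periodic Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The subject of this paper is the shallow water equation of Camassa and Holm
\cite{CH},
$$u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}\,,$$
with spatially periodic data of finite energy. Along a characteristic, the slope
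of a solution behaves like a solution of $\dot v=-v^2/2$. It can therefore blow
up in finite time, and part of the energy can concentrate at a point. A solution
is called \emph{conservative} if it is continued past these times in accordance
with the local balance of energy.

The main result of Part I of Fonte's thesis \cite{F}, obtained with Bressan
\cite{BF}, is that conservative solutions exist globally, are unique, and form a
Lipschitz flow for a suitable distance on $\Hper$. The proof uses multi-peakon
approximations and an optimal transportation problem. The three assertions were
later reproved by three separate methods. Our aim is to give a short and complete
proof of all of them, in which stability and uniqueness are the same estimate.

\medskip\noindent\emph{Existence.}\quad
Bressan and Constantin \cite{BC} and Holden and Raynaud \cite{HR1,HR2} reduced
the equation to an O.D.E.\ in a Banach space. The simplest reduction we know is
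that of Lee \cite{Lee} who, following Lenells \cite{Len}, takes as unknown the
square root of the Jacobian of the particle flow. We use Lee's variables, and
claim no new idea for this part.

\medskip\noindent\emph{Stability.}\quad
Grunert, Holden and Raynaud \cite{GHR} built a Lipschitz metric by minimizing a
Lagrangian norm over all relabelings, and then over all finite chains of
intermediate states. Carrillo, Grunert and Holden avoided these minimizations by
inverting a primitive of the energy, first for the Hunter-Saxton equation
\cite{CGH1} and then, with much longer estimates, for the Camassa-Holm equation
on the line \cite{CGH2}. Here we attach to $u$ the space curve
$$x\mapsto\big(x,\,u(x),\,h(x)\big),$$
where $h$ is a primitive of the energy density minus its mean, and we take the
\emph{Hausdorff distance} between two such curves. The key observation is that
nearby points of nearby curves have nearby velocities (Lemma \ref{l:vel}).
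Slopes and energy densities never have to be compared.

\medskip\noindent\emph{Uniqueness.}\quad
The direct proof by Bressan, Chen and Zhang \cite{BCZ}, written for the real
line, selects a unique characteristic through each point by means of the energy
balance. It then differentiates the resulting flow with respect to the label and
recovers a semilinear system which includes an equation for the slope. We borrow
the idea of selecting characteristics by the energy, but need only the
\emph{existence} of one through each point (Lemma \ref{l:char}), because the
Hausdorff distance allows points to be followed one at a time. Our stability
estimate thus applies to any two conservative solutions, however they were
obtained, and uniqueness is a special case.

\section{The Camassa-Holm equation}

\subsection{Non-local formulation}

The period is $1$. Integrals without limits, and the norms $\|\cdot\|_p$ of
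$L^p_\per$, are taken over one period. For $u\in\Hper$ set
$$w\doteq u^2+u_x^2\,,\qquad E^u\doteq\int w\,dx=\|u\|_{\Hper}^2\,,\qquad
P\doteq\frac12e^{-|x|}*\Big(u^2+\frac{u_x^2}2\Big).$$
The Cauchy problem and the energy balance are
\begin{gather}
u_t+uu_x+P_x=0\,,\qquad u(0)=\bar u\,,\label{CH}\\
w_t+(uw)_x=(u^3-2uP)_x\,.\label{bal}
\end{gather}
Let $g(s)\doteq\cosh(s-\frac12)/(2\sinh\frac12)$ for $s\in\R$. Then
\begin{equation}\label{g}
g''=g\,,\qquad g(0)=g(1)\,,\qquad g'(1)-g'(0)=1\,,\qquad
|g'|\le g\le2\ \hbox{ on }[0,1]\,.
\end{equation}
For $f\in L^1_\per$, the convolution $Kf\doteq\frac12e^{-|x|}*f$ and its
derivative $K'f$ are given by
$$Kf(x)=\int_{x-1}^xg(x-z)f(z)\,dz\,,\qquad
K'f(x)=\int_{x-1}^xg'(x-z)f(z)\,dz\,.$$
They are continuous functions, and
\begin{equation}\label{K}
\|Kf\|_\infty,\ \|K'f\|_\infty\le2\|f\|_1\,,\qquad (K'f)_x=Kf-f\,,\qquad K1=1\,.
\end{equation}
If $f$ is absolutely continuous, then $K(f_x)=K'f$.

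The letter $C$ denotes constants which depend only on an upper bound for the
energies of the functions involved. For instance,
$\|u\|_\infty+\|P\|_\infty+\|P_x\|_\infty\le C$.

\begin{dhef}\label{d:cons}
A map $u:\R\to\Hper$ is a \emph{conservative solution} if
\begin{itemize}
\item[(a)] it is Lipschitz continuous with values in $L^2_\per$, and
$\frac d{dt}u=-uu_x-P_x$ in $L^2_\per$ for a.e.~$t$;
\item[(b)] the set $T^u\doteq\{t\,;\ E^{u(t)}=E^{u(0)}\}$ has full measure in
$\R$;
\item[(c)] the balance law \eqref{bal} holds in the sense of distributions.
\end{itemize}
\end{dhef}

\subsection{The main results}

The following statements contain Theorems 1.1--1.3 of \cite{F}, which are
likewise formulated for periodic data.

\begin{theorem}\label{t1}
Every $\bar u\in\Hper$ is the initial value of a conservative solution
$t\mapsto\Phi_t\bar u$. This solution belongs to $C^1(\R;L^p_\per)$ for all
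$1\le p<2$.
\end{theorem}

\begin{theorem}\label{t2}
There is a distance $J$ on $\Hper$, given by \eqref{J} below, such that
\begin{equation}\label{norms}
\frac1C\,\|u-v\|_1\le\frac1C\,\|u-v\|_2\le J(u,v)\le C\,\|u-v\|_{\Hper}
\end{equation}
for all $u,v\in\Hper$, and such that, for all $\bar u,\bar v\in\Hper$ and
a.e.~$t\in\R$,
\begin{align}
J(\Phi_t\bar u,\,\bar u)&\le C\,|t|\,,\label{time}\\
J(\Phi_t\bar u,\,\Phi_t\bar v)&\le e^{C|t|}\,J(\bar u,\bar v)\,.\label{stab}
\end{align}
The constants are uniform on bounded subsets of $\Hper$.
\end{theorem}

\begin{theorem}\label{t3}
For $u(t)=\Phi_t\bar u$ there is a weakly continuous family of positive measures
$(\mu_t)_{t\in\R}$, with $\mu_t=w(t)\,dx$ for a.e.~$t$, which is a
measure-valued solution of \eqref{bal}. Moreover, $u$ is the only conservative
solution with initial value $\bar u$. In particular, it is the only solution
with this initial value which satisfies {\rm(a)--(b)} and admits such a family.
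\end{theorem}

Our $J$ is not the transportation functional of \cite{F}, but it has all the
properties asserted in Theorem 1.2 of that work, with $L^2$ as well as $L^1$ in
the lower bound. Solutions are constructed in Section \ref{s:ex}. Section
\ref{s:dist}, which is independent of the construction, introduces $J$ and
estimates it along conservative solutions. The theorems are deduced in Sections
\ref{s:main} and \ref{s:uniq}. Only textbook facts on Lebesgue spaces and
O.D.E.'s are used.

\section{Construction of conservative solutions}\label{s:ex}

Let $y(t,\xi)$ be the position of the particle starting at $\xi$, and $U$ its
velocity. As in \cite{Lee}, we add unknowns $a,b$ which stand for
$\pm\sqrt{y_\xi}$ and $u_x(y)\,a$. We thus look for
$$(y-\xi,\,U,\,a,\,b)\ \in\ \cB\doteq
W^{1,1}_\per\times W^{1,1}_\per\times L^2_\per\times L^2_\per$$
solving
\begin{equation}\label{ode}
y_t=U\,,\qquad U_t=-\cQ\,,\qquad a_t=\frac b2\,,\qquad b_t=(U^2-\cP)\,a\,,
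\end{equation}
with $(y,U,a,b)=(\xi,\bar u,1,\bar u_x)$ at $t=0$. Here, with
$k\doteq U^2a^2+b^2/2$,
$$\cP(\xi)\doteq\int_{\xi-1}^\xi g\big(y(\xi)-y(\eta)\big)k(\eta)\,d\eta\,,\qquad
\cQ(\xi)\doteq\int_{\xi-1}^\xi g'\big(y(\xi)-y(\eta)\big)k(\eta)\,d\eta\,.$$

\begin{lemma}\label{l:ode}
This problem has a solution in $C^1(\R;\cB)$. Setting $m\doteq U^2a^2+b^2$, at
all times one has
\begin{equation}\label{ids}
y_\xi=a^2,\qquad U_\xi=ab\,,\qquad m_t=(U^3-2U\cP)_\xi\,,\qquad
\int m\,d\xi=E^{\bar u}.
\end{equation}
Moreover, for a.e.~$t$ one has $a(t,\xi)\ne0$ for a.e.~$\xi$.
\end{lemma}

\begin{proof}
{\bf 1.} On bounded subsets of $\cB$, the function $k\in L^1_\per$ depends in a
Lipschitz way on the unknowns. Since $g$ is smooth, so do
$\cP,\cQ\in L^\infty_\per$. By \eqref{g},
\begin{equation}\label{PQ}
\cP_\xi=\cQ\,y_\xi\,,\qquad \cQ_\xi=\cP\,y_\xi-k\,,
\end{equation}
hence the same holds for $\cP,\cQ\in W^{1,1}_\per$. Therefore \eqref{ode} has a
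local solution, which can be continued as long as it stays bounded.

\step2 By \eqref{ode} and \eqref{PQ},
$$(y_\xi-a^2)_t=U_\xi-ab\,,\qquad (U_\xi-ab)_t=-\cP\,(y_\xi-a^2)\,.$$
This linear system has zero initial data, which proves the first two identities
in \eqref{ids}. Using them, we find
$$m_t=3U^2ab-2U\cQ\,a^2-2\cP\,ab=(U^3-2U\cP)_\xi\,,$$
and an integration gives the last identity. Since $\int a^2=\int y_\xi=1$, it
follows that $\|b\|_2$, $\|U_\xi\|_1$ and $\min|U|$ are at most
$\sqrt{E^{\bar u}}$. Hence $\|U\|_\infty\le C$ and $\|y-\xi\|_\infty\le C|t|$,
and the solution is global. For later use we note that
$\|\cQ\|_\infty\le2\int k\le C$, because $y$ is nondecreasing.

\step3 The coefficient $U^2-\cP$ is continuous in $(t,\xi)$. Solving the last
two equations of \eqref{ode} as a linear system for each fixed $\xi$, we obtain
a measurable representative of $(a,b)$. It never equals $(0,0)$, since
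$a(0,\xi)=1$. As $a_t=b/2$, the zeros of $a(\cdot,\xi)$ are simple, hence
isolated. Fubini's theorem gives the last assertion.
\end{proof}

\begin{lemma}\label{l:eul}
The formula $u(t,y(t,\xi))\doteq U(t,\xi)$ defines a conservative solution with
$u(0)=\bar u$, which belongs to $C^1(\R;L^p_\per)$ for $1\le p<2$. The
push-forwards $\mu_t$ of $m(t)\,d\xi$ by $y(t)$ depend weakly continuously on
$t$, and $\mu_t=w(t)\,dx$ for a.e.~$t$.
\end{lemma}

\begin{proof}
{\bf 1.} Fix $t$. The map $y:\R\to\R$ is locally absolutely continuous,
nondecreasing and onto, so we may change variables by $x=y(\xi)$,
$dx=a^2d\xi$. It is one-to-one outside countably many intervals of constancy,
on which $a=0$ a.e. Given $c\in L^2_\per$, let $\hat c(x)$ be the value of $c/a$
at the leftmost point of $y^{-1}(x)$, with the convention $c/0=0$. Then
$\hat c(y)\,a=c$ a.e.\ on $\{a\ne0\}$, and
\begin{equation}\label{hat}
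\int|\hat c|^p\,dx=\int_{\{a\ne0\}\cap[0,1]}|c|^p\,|a|^{2-p}\,d\xi\,,
\qquad 1\le p\le2\,.
\end{equation}
In particular $\hat b\in L^2_\per$, and
$$U(\xi_2)-U(\xi_1)=\int_{\xi_1}^{\xi_2}ab\,d\xi
=\int_{y(\xi_1)}^{y(\xi_2)}\hat b\,dx\,.$$
Thus $u(t)$ is well defined and lies in $\Hper$, with $u_x=\hat b$.

For a.e.~$t$ we have $a\ne0$ a.e., hence $b=u_x(y)\,a$. At these times the
change of variables yields
\begin{equation}\label{good}
\mu_t=w(t)\,dx\,,\qquad E^{u(t)}=E^{\bar u},\qquad \cP=P(y)\,,\qquad
\cQ=P_x(y)\,.
\end{equation}
This proves (b).

\step2 Let $c\doteq Ub+\cQ a$, a bounded continuous function of $t$ with values
in $L^2_\per$. By \eqref{hat} we have $\|\hat c(t)\|_2\le C$ for all $t$, and by
\eqref{good} we have $\hat c=uu_x+P_x$ for a.e.~$t$. For smooth periodic $\vp$,
an integration by parts gives
$$\frac d{dt}\int\vp u\,dx=\frac d{dt}\int\vp(y)Ua^2\,d\xi
=\int\Big[\vp(y)_\xi\,U^2+\vp(y)(Ub-\cQ a)a\Big]d\xi=-\int\vp(y)\,ca\,d\xi\,.$$
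The last integral is continuous in $t$ and equals $\int\vp\hat c\,dx$. Hence
$t\mapsto\hat c(t)$ is weakly continuous, and
$$u(t)=\bar u-\int_0^t\hat c(\tau)\,d\tau\qquad\hbox{in }L^2_\per\,.$$
This proves (a). If $1<p<2$, the right hand side of \eqref{hat} is
$\int|c|^p|a|^{2-p}\,d\xi$, which is continuous in $t$ by H\"older's inequality.
In $L^p_\per$, weak convergence and convergence of the norms imply strong
convergence. Therefore $\hat c\in C(\R;L^p_\per)$ and $u\in C^1(\R;L^p_\per)$,
for $1<p<2$ and a fortiori for $p=1$.

\step3 The quantity $\int\vp\,d\mu_t=\int\vp(y)\,m\,d\xi$ is continuous in $t$
for every continuous periodic $\vp$. If $\vp$ is smooth it is of class $C^1$,
and by \eqref{ids}
$$\frac d{dt}\int\vp\,d\mu_t=\int\vp'(y)\big[Um-(U^3-2U\cP)a^2\big]d\xi\,.$$
By \eqref{good}, this equals $\int\vp'\,[uw-(u^3-2uP)]\,dx$ for a.e.~$t$, which
proves (c).
\end{proof}

\section{A distance functional defined by graphs}\label{s:dist}

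By a \emph{potential} of $u\in\Hper$ we mean an absolutely continuous function
$h$ with
$$h_x=w-E^u\,.$$
It is periodic, and unique up to an additive constant. To the couple $(u,h)$ we
associate the curve
$$X(x)\doteq\big(x,\,u(x),\,h(x)\big),\qquad \Gamma\doteq X(\R)\,,$$
which is a closed subset of $\R^3$. We write $E=E^u$, and mark with a tilde the
objects attached to a second couple $(\tilde u,\tilde h)$. On $\R^3$ we use the
norm $|q|=|q_1|+|q_2|+|q_3|$ and the corresponding Hausdorff distance
$$d(\Gamma,\tilde\Gamma)\doteq\max\Big\{\sup_{q\in\Gamma}{\rm dist}(q,\tilde\Gamma)\,,\
\sup_{q\in\tilde\Gamma}{\rm dist}(q,\Gamma)\Big\}
\ \le\ \|u-\tilde u\|_\infty+\|h-\tilde h\|_\infty\,.$$
Our functional is
\begin{equation}\label{J}
J(u,\tilde u)\doteq|E-\tilde E|+\inf_{h,\tilde h}\,d(\Gamma,\tilde\Gamma)\,,
\end{equation}
where the infimum is taken over the additive constants in the potentials.

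\begin{lemma}\label{l:norms}
The functional $J$ is a distance on $\Hper$ satisfying \eqref{norms}. Moreover,
for any choice of the potentials,
\begin{equation}\label{L1}
\|u-\tilde u\|_2+\|h-\tilde h\|_1\le C\,d(\Gamma,\tilde\Gamma)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\doteq d(\Gamma,\tilde\Gamma)$. For each $x$ there is $\tilde x$ with
$|X(x)-\tilde X(\tilde x)|\le\delta$. Hence
$$|u(x)-\tilde u(x)|\le\delta+\int_{-\delta}^\delta|\tilde u_x(x+z)|\,dz\,,$$
and Minkowski's inequality gives
$\|u-\tilde u\|_2\le(1+2\|\tilde u_x\|_2)\,\delta$. In the same way,
$\|h-\tilde h\|_1\le(1+2\|\tilde h_x\|_1)\,\delta$. This proves \eqref{L1} and
the lower bounds in \eqref{norms}. For the upper bound, choose
$h(0)=\tilde h(0)$. Then
$$|E-\tilde E|+\|h-\tilde h\|_\infty\le3\,\|w-\tilde w\|_1
\le C\,\|u-\tilde u\|_{\Hper}\,,\qquad
\|u-\tilde u\|_\infty\le2\,\|u-\tilde u\|_{\Hper}\,.$$

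Clearly $J$ is symmetric, and by \eqref{norms} it vanishes exactly when
$u=\tilde u$. Adding the same constant to $h$ and $\tilde h$ does not change
$d(\Gamma,\tilde\Gamma)$, so one of the two potentials in \eqref{J} may be fixed
in advance. Fixing the potential of the intermediate function, we obtain the
triangle inequality for $J$ from that for $d$.
\end{proof}

As we shall see, the point $X(x)$ of the curve moves with velocity
$$V(x)\doteq\big(u,\ -P_x,\ u^3-(2P+E)u\big)(x)\,.$$
Apart from the term $Eu$, due to the periodic normalization of $h$, this is the
vector field of \cite{HR1}. It is continuous in $x$, and $|V|\le C$. The next
lemma is the main estimate of the paper. The combination $2P_x+h$ in its proof
is the periodic analogue of one used in \cite{CGH2}.

\begin{lemma}\label{l:vel}
For any two couples $(u,h)$, $(\tilde u,\tilde h)$ and all $x,\tilde x\in\R$,
$$\big|V(x)-\tilde V(\tilde x)\big|\le
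C\Big(\big|X(x)-\tilde X(\tilde x)\big|+|E-\tilde E|+d(\Gamma,\tilde\Gamma)\Big).$$
\end{lemma}

\begin{proof}
Since $2u^2+u_x^2=E+u^2+h_x$, by \eqref{K} we can write $P$ and $P_x$ without
any derivative of $u$ or $h$:
$$2P=E+K(u^2)+K'h\,,\qquad 2P_x=A-h\,,\qquad\hbox{where }\
A\doteq K'(u^2)+Kh\,.$$
The derivatives $P_x$ and $A_x=2P-E-u^2$ are bounded by $C$. Moreover, by
\eqref{K} and \eqref{L1},
$$\|P-\tilde P\|_\infty+\|A-\tilde A\|_\infty
\le C\big(|E-\tilde E|+\|u-\tilde u\|_1+\|h-\tilde h\|_1\big)
\le C\big(|E-\tilde E|+d(\Gamma,\tilde\Gamma)\big).$$
Thus $P(x)-\tilde P(\tilde x)$ and $A(x)-\tilde A(\tilde x)$ obey the required
bound. So do $u(x)-\tilde u(\tilde x)$ and $h(x)-\tilde h(\tilde x)$, which are
components of $X(x)-\tilde X(\tilde x)$. Since
$V=\big(u,\ (h-A)/2,\ u^3-(2P+E)u\big)$ and $u,P,E$ are bounded, the lemma
follows.
\end{proof}

\subsection{Continuity in time}

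Let $u$ be \emph{any} conservative solution, and write $T=T^u$, $E=E^{u(0)}$.
Note that $0\in T$. The restriction of $u$ to $T$ is continuous in $L^2_\per$
and has constant norm in the Hilbert space $\Hper$. It is therefore continuous
in $\Hper$, and $w$ is continuous from $T$ into $L^1_\per$. By (c), for every
smooth periodic $\vp$ the function
$$t\mapsto\int\vp\,w(t)\,dx+\int_0^t\!\!\int\vp'\,(u^3-2uP-uw)\,dx\,d\tau$$
is a.e.\ equal to a constant. Being continuous on $T$, it is constant on $T$.
This means that, if $h_0$ is any potential of $u(0)$, then
\begin{equation}\label{h}
h(t)\doteq h_0+\int_0^t(u^3-2uP-uw)\,d\tau\ \in L^1_\per
\end{equation}
is a potential of $u(t)$ for every $t\in T$. For these times, call $X(t,\cdot)$,
$\Gamma(t)$, $V(t,\cdot)$ the objects attached to $(u(t),h(t))$. By (a) and
\eqref{h}, the map $t\mapsto X(t,\cdot)$ is Lipschitz continuous and
a.e.\ differentiable with values in $L^1_{\rm loc}$. Since $w=h_x+E$, it
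satisfies
\begin{equation}\label{transport}
X_t+uX_x=V\,.
\end{equation}

We now integrate \eqref{transport} along a suitable characteristic. To find one,
we average $u$ with the weight $1+w$, as is done in the proof of the
superposition principle \cite[Chapter 8]{AGS}. The bound on the error in the
$u$-component is in essence the one used in \cite{D,BCZ}.

\begin{lemma}\label{l:char}
For every $s\in T$ and $x_0\in\R$ there is a Lipschitz function $y:\R\to\R$ with
$y(s)=x_0$ such that
\begin{equation}\label{char}
X\big(t,y(t)\big)=X(s,x_0)+\int_s^tV\big(\tau,y(\tau)\big)\,d\tau
\qquad\hbox{for all }t\in T\,.
\end{equation}
Consequently,
\begin{equation}\label{dtime}
d\big(\Gamma(t),\Gamma(s)\big)\le C\,|t-s|\qquad\hbox{for all }s,t\in T\,.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} For $0<\ve<1/2$, let $j_\ve$ be a smooth probability density supported
in $[-\ve,\ve]$, with $j_\ve\le1/\ve$. Write $f^\ve\doteq j_\ve*f$ for the
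convolution in $x$, and for $t\in T$ set
$$\rho\doteq1+w\,,\qquad v_\ve\doteq\frac{(u\rho)^\ve}{\rho^\ve}\,.$$
The function $v_\ve$ is bounded by $C$ and measurable in $t$. For fixed $\ve$ it
is uniformly Lipschitz in $x$, because $\rho^\ve\ge1$ and $\|\rho\|_1=1+E$. Let
$y_\ve$ be the solution of $\dot y_\ve=v_\ve(t,y_\ve)$, $y_\ve(s)=x_0$. Applying
the product rule to
$X^\ve(t,y_\ve(t))=\int_\R j_\ve(y_\ve(t)-z)X(t,z)\,dz$ and using
\eqref{transport}, we get
\begin{equation}\label{approx}
X^\ve\big(t,y_\ve(t)\big)=X^\ve(s,x_0)
+\int_s^t(V^\ve+R_\ve)\big(\tau,y_\ve(\tau)\big)\,d\tau\,,
\end{equation}
where, omitting the time variable,
$$R_\ve(x)\doteq\int_\R j_\ve(x-z)\,\big(v_\ve(x)-u(z)\big)\,X_x(z)\,dz\,,
\qquad X_x=(1,\ u_x,\ \rho-1-E)\,.$$

\step2 By the choice of $v_\ve$, the term $\rho$ contributes nothing to $R_\ve$.
Moreover, $v_\ve(x)$ is an average of values of $u$ on $[x-\ve,x+\ve]$. For $z$
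in this interval we thus have
$$|v_\ve(x)-u(z)|\le\omega\doteq\int_{x-\ve}^{x+\ve}|u_x|\,,\qquad\hbox{with}\quad
\omega^2\le2\ve\int_{x-\ve}^{x+\ve}u_x^2\,.$$
It follows that
$$|R_\ve(x)|\le(2+E)\,\omega+\frac{\omega^2}\ve
\le C\sqrt\ve+2\int_{x-\ve}^{x+\ve}u_x^2\,.$$
Hence $|R_\ve|\le C$, and at each time in $T$ we have $R_\ve\to0$ uniformly in
$x$ as $\ve\to0$.

\step3 By the Ascoli-Arzel\`a theorem, along a sequence $\ve\to0$ the functions
$y_\ve$ converge locally uniformly to a Lipschitz function $y$. At each time in
$T$, the functions $X$ and $V$ are uniformly continuous in $x$, so that
$X^\ve\to X$ and $V^\ve\to V$ uniformly in $x$. Dominated convergence in
\eqref{approx} yields \eqref{char}. Since $|V|\le C$, every point of $\Gamma(s)$
then lies within $C|t-s|$ of $\Gamma(t)$. Exchanging $s$ and $t$ we obtain
\eqref{dtime}.
\end{proof}

We call the right hand side of \eqref{char} a \emph{trajectory} of $u$. It is a
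Lipschitz curve $\gamma:\R\to\R^3$, with $\gamma(t)\in\Gamma(t)$ for all
$t\in T$.

\subsection{Continuity w.r.t.\ the initial data}

\begin{lemma}\label{l:stab}
Any two conservative solutions $u,\tilde u$ satisfy
$$J\big(u(t),\tilde u(t)\big)\le e^{C|t|}\,J\big(u(0),\tilde u(0)\big)
\qquad\hbox{for all }t\in T^u\cap T^{\tilde u}.$$
\end{lemma}

\begin{proof}
Choose any potentials at time $0$, continue them by \eqref{h}, and set
$$D(t)\doteq|E-\tilde E|+d\big(\Gamma(t),\tilde\Gamma(t)\big),
\qquad t\in T^u\cap T^{\tilde u}.$$
By \eqref{dtime}, $D$ extends to a Lipschitz function on $\R$. We consider
positive times, the other case being symmetric.

Fix $t>0$ in $T^u\cap T^{\tilde u}$ and a point $q\in\Gamma(t)$. By Lemma
\ref{l:char} there is a trajectory $\gamma$ of $u$ with $\gamma(t)=q$. By the
same lemma, there is a trajectory $\tilde\gamma$ of $\tilde u$ such that
$\tilde\gamma(0)$ is a point of $\tilde\Gamma(0)$ nearest to $\gamma(0)$. The
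function $r\doteq|E-\tilde E|+|\gamma-\tilde\gamma|$ satisfies $r(0)\le D(0)$
and, by Lemma \ref{l:vel}, $\dot r\le C(r+D)$ a.e. Therefore
$$|E-\tilde E|+{\rm dist}\big(q,\tilde\Gamma(t)\big)\le r(t)
\le e^{Ct}D(0)+C\int_0^te^{C(t-\tau)}D(\tau)\,d\tau\,.$$
Taking the supremum over $q$, and then exchanging the two solutions, we find
$$e^{-Ct}D(t)\le D(0)+C\int_0^te^{-C\tau}D(\tau)\,d\tau\,.$$
By continuity this holds for all $t\ge0$, and Gronwall's lemma gives
$D(t)\le e^{2Ct}D(0)$. Since $J(u(t),\tilde u(t))\le D(t)$ on
$T^u\cap T^{\tilde u}$, we conclude by taking the infimum over the initial
potentials.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s:main}

Let $t\mapsto\Phi_t\bar u$ be the solution given by Lemma \ref{l:eul}. That
lemma proves Theorem \ref{t1}. By Lemma \ref{l:norms}, $J$ is a distance
satisfying \eqref{norms}. At the times $t\in T^u$ the energy term in
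$J(\Phi_t\bar u,\bar u)$ vanishes, so \eqref{time} follows from \eqref{dtime}
with $s=0$. Finally, \eqref{stab} follows from Lemma \ref{l:stab}. \qed

\section{Uniqueness}\label{s:uniq}

\begin{proof}[Proof of Theorem \ref{t3}]
A family of measures with $\mu_t=w(t)\,dx$ for a.e.~$t$ defines the same
distribution in $(t,x)$ as $w$. Hence it solves \eqref{bal} if and only if (c)
holds. The first assertion thus follows from Lemma \ref{l:eul}, and the third
follows from the second. To prove the second, let $u,\tilde u$ be conservative
solutions with the same initial value. Lemma \ref{l:stab} gives
$u(t)=\tilde u(t)$ for a.e.~$t$, hence for all $t$ by continuity in $L^2_\per$.
\end{proof}

We conclude by recording the sense in which $\Phi$ is a continuous flow.

\begin{cor}
Let $\bar u,\bar v\in\Hper$. For all $s,t\in\R$,
$$\|\Phi_t\bar u-\Phi_s\bar v\|_2\le C\,|t-s|+C\,e^{C|t|}J(\bar u,\bar v)\,.$$
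If $\Phi_s\bar u$ has the same energy as $\bar u$, as is the case for a.e.~$s$,
then $\Phi_{t+s}\bar u=\Phi_t\Phi_s\bar u$ for all $t$.
\end{cor}

\begin{proof}
For $s=t$, the estimate holds at a.e.~time by \eqref{norms} and \eqref{stab},
hence at every time by continuity. The general case follows from
$\|u_t\|_2\le C$. Under the stated assumption on $s$, the map
$t\mapsto\Phi_{t+s}\bar u$ is a conservative solution with initial value
$\Phi_s\bar u$, and Theorem \ref{t3} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, Basel,
2005.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Uniqueness of conservative
solutions to the Camassa-Holm equation via characteristics, \emph{Discrete
Contin. Dyn. Syst.} {\bf 35} (2015), 25--42; arXiv:1401.0312.

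\bibitem{BC} A.~Bressan and A.~Constantin, Global conservative solutions of the
Camassa-Holm equation, \emph{Arch. Ration. Mech. Anal.} {\bf 183} (2007),
215--239.

\bibitem{BF} A.~Bressan and M.~Fonte, An optimal transportation metric for
solutions of the Camassa-Holm equation, \emph{Methods Appl. Anal.} {\bf 12}
(2005), 191--219.

\bibitem{CH} R.~Camassa and D.~D.~Holm, An integrable shallow water equation
with peaked solitons, \emph{Phys. Rev. Lett.} {\bf 71} (1993), 1661--1664.

\bibitem{CGH1} J.~A.~Carrillo, K.~Grunert and H.~Holden, A Lipschitz metric for
the Hunter-Saxton equation, \emph{Comm. Partial Differential Equations} {\bf 44}
(2019), 309--334; arXiv:1612.02961.

\bibitem{CGH2} J.~A.~Carrillo, K.~Grunert and H.~Holden, A Lipschitz metric for
the Camassa-Holm equation, \emph{Forum Math. Sigma} {\bf 8} (2020), e27;
arXiv:1904.02552.

\bibitem{D} C.~M.~Dafermos, Generalized characteristics and the Hunter-Saxton
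equation, \emph{J. Hyperbolic Differ. Equ.} {\bf 8} (2011), 159--168.

\bibitem{F} M.~Fonte, \emph{Analysis of singular solutions for two nonlinear
wave equations}, Ph.D. thesis, SISSA, Trieste, 2005.

\bibitem{GHR} K.~Grunert, H.~Holden and X.~Raynaud, Lipschitz metric for the
periodic Camassa-Holm equation, \emph{J. Differential Equations} {\bf 250}
(2011), 1460--1492; arXiv:1005.3440.

\bibitem{HR1} H.~Holden and X.~Raynaud, Global conservative solutions of the
Camassa-Holm equation---a Lagrangian point of view, \emph{Comm. Partial
Differential Equations} {\bf 32} (2007), 1511--1549.

\bibitem{HR2} H.~Holden and X.~Raynaud, Periodic conservative solutions of the
Camassa-Holm equation, \emph{Ann. Inst. Fourier} {\bf 58} (2008), 945--988.

\bibitem{Lee} J.~M.~Lee, Global Lagrangian solutions of the Camassa-Holm
equation, arXiv:1710.05484 (2017).

\bibitem{Len} J.~Lenells, Weak geodesic flow and global solutions of the
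Hunter-Saxton equation, \emph{Discrete Contin. Dyn. Syst.} {\bf 18} (2007),
643--656.

\end{thebibliography}
\end{document}
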